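\documentclass[nofootinbib,aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{d_{\rm eff}}
\newcommand{\up}{|\!\uparrow\rangle}
\newcommand{\dn}{|\!\downarrow\rangle}

\begin{document}

\title{Equilibration of Isolated Systems: limits on what coarse-graining the initial magnetization can achieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization of short spin chains has suggested that an initial state with a coarse magnetization, built as a uniform superposition of configurations with $k$ flipped spins, often equilibrates better than the fully polarized state. We study this effect rigorously, for every Hamiltonian on $n$ spins, and find that the trend does not survive at large $n$ in typical magnetization directions. In geometric mean over directions, the effective dimension exceeds that of the polarized state by at most a factor $8k$, and by at most $(n+1)^2$ for any permutation-symmetric state. For $k=o(n)$, the exponential growth rate of the effective dimension is independent of $k$ outside a vanishing fraction of directions. For Hamiltonians with non-degenerate gaps, both results also hold for the actual fluctuations of any observable. We then derive an exact asymptotic law for the dependence on $k$ in terms of the angular gradient of the effective dimension of the polarized state. When the growth rate of the polarized state is anisotropic, $k$ flips \emph{reduce} the effective dimension by a factor of order at least $n^{2k}$ on a positive fraction of directions, and a generic density of flips strictly lowers the average growth rate.
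\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics takes for granted that a system left to itself settles down. An isolated quantum system can do so only in a weak sense: expectation values keep oscillating, but at most times the oscillations may be too small to see \cite{Gogolin}. Their size is bounded in terms of the effective dimension $\de$, the number of energy levels over which the initial state is spread \cite{Reimann,Linden,Short}.

It is much harder to deduce $\de$ from the way a state is prepared. For states with exponentially decaying correlations and extensive energy variance, $\de$ grows at least as the square root of the number of spins, up to logarithms \cite{Farrelly}. Exponential growth is known for product states under an assumption on eigenstate entanglement \cite{Wilming}, and for ensembles of random product states \cite{HH,Huang}. These results do not compare two given preparations of the same system.

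Carvalho, dos Prazeres, Correia and de Oliveira \cite{CG} made such a comparison numerically. They modeled a limited resolution in the magnetization by superposing all configurations with (a) exactly $k$ or (b) at most $k$ flipped spins. For a chaotic chain of $n\le16$ spins they fitted $\de=b\,D^a$, with $D=2^n$. The slope $a$ increased with $k$ for three magnetization directions and decreased for a fourth. This leaves open whether the effect persists at large $n$, what its sign is, and how it is tied to the direction. Later work on coarse-graining and equilibration \cite{Channels} treats the resolution of the measurement and takes effective dimensions as an input. We know of no rigorous answer to these questions.

In this work we answer them for typical directions and arbitrary Hamiltonians, including the chain of Ref.~\cite{CG}. We prove four results.
\begin{enumerate}
\item On average over directions, coarse-graining never increases the slope by more than $O(\ln n/n)$. This holds for every $n$, every $k$ and any symmetric choice of weights.
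\item For $k=o(n)$, the slope is asymptotically independent of $k$ outside a vanishing fraction of directions.
\item Where the effective dimension of the polarized state varies rapidly with the direction, its gradient determines the dependence on small $k$, prefactor included. The effect is a loss.
\item If the slope of the polarized state is anisotropic, a generic extensive $k$ strictly lowers the average slope.
\end{enumerate}

Our tools are classical: Jensen's formula, Mahler's bound on the coefficients of a polynomial \cite{Mahler}, and logarithmic potentials. The last of these, and Jensen's formula combined with M\"obius maps, have been used to compare the zeros of a random polynomial with those of its derivatives \cite{Kabluchko,AMP,MV}. Here the polynomials are vector valued and deterministic. Our first theorem is an extremal property of spin coherent states, in the spirit of the Lieb--Solovej theorem \cite{LS}, but it concerns overlaps with an arbitrary basis instead of the Husimi function.

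Section \ref{sec:eq} defines the measures of equilibration and Sec.~\ref{sec:states} the initial states. Section \ref{sec:deff} proves the first two results, and Sec.~\ref{sec:dir} the last two.

\section{Equilibration of isolated systems}
\label{sec:eq}

Let $H$ be any Hamiltonian on $n\ge2$ spins $1/2$, with eigenbasis $|E_\mu\rangle$ and spectral projectors $\Pi_E$. Write $c_\mu(\psi)=\langle E_\mu|\psi\rangle$. The effective dimension of a unit vector $\psi$ is defined by
\begin{equation}
1/\de(\psi)=\sum_E\|\Pi_E\psi\|^4 .
\label{deff}
\end{equation}
If the levels and gaps of $H$ are non-degenerate, the time-averaged fluctuation of an observable $A$ is \cite{Reimann,Short}
\begin{equation}
\overline{(A(t)-\overline A)^2}=\sum_{\mu\ne\nu}|A_{\mu\nu}|^2|c_\mu|^2|c_\nu|^2\le\|A\|^2/\de .
\label{fluct}
\end{equation}
Since $\de$ gives only a bound, we treat the fluctuation itself as well. Both quantities have the form
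\begin{equation}
F(\psi)=\sum_{\mu,\nu}W_{\mu\nu}|c_\mu(\psi)|^2|c_\nu(\psi)|^2,\qquad W_{\mu\nu}\ge0 .
\label{F}
\end{equation}
For Eq.~\eqref{deff}, $W_{\mu\nu}$ is $1$ if $E_\mu=E_\nu$ and $0$ otherwise. We use Eq.~\eqref{F} for unnormalized vectors too. For unit vectors we set
\[
L(\psi)=-\ln F(\psi).
\]
A larger $L$ means better equilibration. When $F=1/\de$, the slope is $L/(n\ln2)$.

Let $\oint$ denote the average over an angle $\varphi\in[0,2\pi]$, and let $G[X]=\exp\oint\ln X$ be the geometric mean of a function $X(\varphi)\ge0$. Jensen's formula gives $G[|e^{i\varphi}-z|]=\max(1,|z|)$. Together with Vieta's formulas, it yields Mahler's inequality \cite{Mahler}:
\begin{equation}
|p_j|\le\binom Mj\,G[|p|]\qquad\text{for}\quad p(\varphi)=\sum_{j=0}^Mp_je^{ij\varphi}.
\label{mahler}
\end{equation}
Such inequalities pass from single amplitudes to $F$.

\begin{lemma}\label{lift}
Let $\psi(\varphi)$ be a continuous loop of vectors. If a vector $\xi$ satisfies $|c_\mu(\xi)|\le K\,G[|c_\mu(\psi)|]$ for all $\mu$, then $F(\xi)\le K^4G[F(\psi)]$. In particular, if $\psi(\varphi)=\sum_{j=0}^M\psi_je^{ij\varphi}$, then $F(\psi_j)\le\binom Mj^4G[F(\psi)]$.
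\end{lemma}

\begin{proof}
The mean $G$ is multiplicative. It is also superadditive: if $X=\sum_\alpha X_\alpha$ and $G[X]>0$, then $\sum_\alpha G[X_\alpha]/G[X]\le\sum_\alpha\oint X_\alpha/X=1$, while $G[X]=0$ forces every $G[X_\alpha]=0$. Apply both facts to the terms of Eq.~\eqref{F}. The last claim follows from Eq.~\eqref{mahler}.
\end{proof}

\section{Initial States and Coarse-Graining}
\label{sec:states}

Our reference example is the chain of Ref.~\cite{CG},
\begin{equation}
H=\sum_i\left(S_i^xS_{i+1}^x+J_yS_i^yS_{i+1}^y+J_zS_i^zS_{i+1}^z+S_i^zS_{i+2}^z+h_zS_i^z\right),
\label{chain}
\end{equation}
although no proof uses its form.

Case (a) is the Dicke state $D_k$ \cite{Dicke}, the normalized sum of all configurations with $k$ spins down. The polarized state is $D_0$. Case (b) is
\[
B_k=V^{-1/2}\sum_{j\le k}\binom nj^{1/2}D_j,\qquad V=\sum_{j\le k}\binom nj .
\]
Throughout, $k\le n/2$. These states lie in the symmetric subspace, spanned by $D_0,\dots,D_n$.

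To change the magnetization axis, we apply the same rotation $g\in SU(2)$ to every spin and write the result as $g\psi$. Let $\Omega$ be the direction of $g\up$. The quantity
\[
L_k(\Omega)=L(gD_k)
\]
depends only on $\Omega$. The state $gB_k$ also depends on the third Euler angle, which fixes the relative phase of up and down. We write $\E$ and $\Pr$ for the Haar measure on $g$, under which $\Omega$ is uniform on the unit sphere. Thus $\E L$ gives the average slope, and $e^{\E L}$ is the geometric mean of $1/F$.

We exclude the trivial case in which $F$ vanishes on the whole symmetric subspace. That subspace is irreducible, so for a symmetric unit vector $w$ each amplitude $c_\mu(gw)$ vanishes identically in $g$ only if $c_\mu$ vanishes on the subspace. Hence $F(gw)$ is a nonzero real-analytic function of $g$, and $L(gw)$ is integrable.

Let $Z_\varphi$ and $T_\theta$ be the rotations about the $z$ and $y$ axes. Up to a phase independent of $j$, $Z_\varphi D_j=e^{ij\varphi}D_j$. We denote by $\mathcal A_\theta L_k(\Omega)$ the average of $L_k$ over the circle of angular radius $\theta$ around $\Omega$. All the Dicke states are generated by the polynomial
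\begin{equation}
f_g(z)=g\left(\up+z\dn\right)^{\otimes n}=\sum_{j=0}^n\binom nj^{1/2}z^j\,gD_j .
\label{gen}
\end{equation}
A coarse-grained state is therefore a derivative of the polarized state with respect to its direction. This is why the dependences on $k$ and on $\Omega$ are linked.

\section{Effective Dimension and Coarse-graining}
\label{sec:deff}

In this section $F$ is any function of the form \eqref{F}. We first bound what coarse-graining can gain.

\begin{theorem}\label{nogain}
For every Hamiltonian, every symmetric unit vector $w$ and every $1\le k\le n/2$,
\begin{align}
\E L(gw)&\le\E L_0+2\ln(n+1),\label{t1a}\\
\E L_k&\le\E L_0+\ln(8k),\label{t1b}\\
\E L(gB_k)&\le\E L_k+2\ln\frac{n-k+1}{n-2k+1}.\label{t1c}
\end{align}
Moreover, with $\cos\theta_k=1-2k/n$, \emph{every} direction $\Omega$ satisfies
\begin{equation}
\mathcal A_{\theta_k}L_k(\Omega)\le L_0(\Omega)+\ln(8k).
\label{t1d}
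\end{equation}
\end{theorem}

\begin{proof}
Up to a phase, $gZ_\varphi w$ is a polynomial in $e^{i\varphi}$ with constant term $\langle D_0|w\rangle\,gD_0$. Lemma \ref{lift} with $j=0$ gives
\begin{equation}
\oint L(gZ_\varphi w)\le L_0(\Omega)-2\ln|\langle D_0|w\rangle|^2 .
\label{jensen}
\end{equation}
By Schur's lemma, the Haar average of $|\langle D_0|hw\rangle|^2$ over rotations $h$ is $1/(n+1)$. Choose $h$ for which the overlap is at least this large, apply Eq.~\eqref{jensen} to $hw$, and average over $g$. Invariance of the Haar measure gives Eq.~\eqref{t1a}.

Next take $w=T_\theta D_k$, with $0\le k\le n/2$, and put $s=\sin^2(\theta/2)$. Equation \eqref{jensen} becomes
\begin{equation}
\mathcal A_\theta L_k(\Omega)\le L_0(\Omega)-2\ln Q_k(s),\qquad Q_k(s)=\binom nks^k(1-s)^{n-k}.
\label{ring}
\end{equation}
For $k\ge1$, the standard bound $Q_k(k/n)\ge[8k(1-k/n)]^{-1/2}$ (Ref.~\cite{MS}, Ch.~10, Lemma 7) gives Eq.~\eqref{t1d}. Averaging over $\Omega$ gives Eq.~\eqref{t1b}.

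Finally, $gZ_\varphi B_k$ has degree $k$ and top coefficient $[\binom nk/V]^{1/2}gD_k$. Lemma \ref{lift} with $j=M=k$ gives $\E L(gB_k)\le\E L_k+2\ln[V/\binom nk]$. For $j\le k$ we have $\binom n{j-1}/\binom nj\le k/(n-k+1)$, and summing the geometric series gives Eq.~\eqref{t1c}.
\end{proof}

Among all symmetric states, then, the polarized state has the largest average slope, up to $O(\ln n/n)$. The extra ignorance in case (b) brings no exponential advantage over case (a). Equation \eqref{t1d} adds a local statement: a gain of more than $8k$ along a particular axis, such as $z$, is removed by a suitable tilt of that axis through $\theta_k$. For $k\ll n$ this angle is about $2\sqrt{k/n}$.

We now compare the states along the same axis, allowing arbitrary weights in the superposition. Below, $C$ denotes absolute constants.

\begin{theorem}\label{same}
Let $1\le k\le n/2$ and let $w$ be any unit vector in the span of $D_0,\dots,D_k$. For every Hamiltonian, the difference $\delta(g)=L(gw)-L(gD_0)$ satisfies
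\begin{align}
\E|\delta|&\le Ck\ln(en/k),\label{t2a}\\
\Pr\{|\delta|>Ckt\}&\le Ce^{-t/2}\qquad\text{for all }t\ge2\ln n .\label{t2b}
\end{align}
\end{theorem}

The proof needs to know that a small rotation usually changes $L$ very little.

\begin{lemma}\label{cont}
If $v$ is a symmetric unit vector and $h$ is a rotation by an angle $\theta\in(0,\pi]$, then
\[
\E|L(ghv)-L(gv)|\le n\,\omega(\theta),\qquad \omega(\theta)=\frac{4\theta}\pi\ln\frac{4e}\theta .
\]
\end{lemma}

\begin{proof}
Let $h_\varphi$ be the rotation by $\varphi$ about the axis of $h$. By invariance we may replace $g$ by $gh_\varphi$ and average over $\varphi$ first. The function $F(gh_\varphi v)$ is a trigonometric polynomial of degree at most $2n$, nonzero for almost every $g$. Its logarithm is thus a constant plus at most $4n$ terms $\lambda(\varphi)=\ln|e^{i\varphi}-z|$.

In each term we may shift $\varphi$ so that $z\ge0$. Then $\lambda$ is even and nondecreasing on $[0,\pi]$, so
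\[
\oint|\lambda(\varphi+\theta)-\lambda(\varphi)|=\frac1\pi\int_{-\theta/2}^{\theta/2}[\lambda(\pi+\varphi)-\lambda(\varphi)]\,d\varphi .
\]
The last integrand is largest at $z=1$, where it equals $\ln|\cot(\varphi/2)|\le\ln(2/|\varphi|)$. Each term therefore contributes at most $(\theta/\pi)\ln(4e/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{same}]
Write $w=\sum_jw_jD_j$. Fix $0<r\le1$ and $\theta=2\arctan r$. The rotation $h(\varphi)=Z_\varphi T_\theta Z_{-\varphi}$ has angle $\theta$. Define
\[
X_j=\oint|L(gh(\varphi)D_j)-L(gD_j)|,\qquad\Lambda=4k\ln(1/r)+2n\ln(1+r^2).
\]
Since $\omega$ increases on $(0,4)$, Lemma \ref{cont} gives $\E X_j\le n\omega(2r)$.

\emph{Lower bound on $\delta$.} Apply Eq.~\eqref{mahler} to $c_\mu(f_g(re^{i\varphi}))$ and use the Cauchy--Schwarz inequality:
\[
|c_\mu(gw)|\le\sum_{j\le k}|w_j|\binom nj^{1/2}r^{-j}\,G[|c_\mu(f_g(re^{i\varphi}))|]\le V^{1/2}r^{-k}\,G[|c_\mu(f_g(re^{i\varphi}))|].
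\]
Up to a phase, $f_g(re^{i\varphi})=(1+r^2)^{n/2}gh(\varphi)D_0$. Lemma \ref{lift} and $V\le(en/k)^k$ now give
\begin{equation}
\delta\ge-X_0-\Lambda-2k\ln(en/k).
\label{low}
\end{equation}

\emph{Upper bound on $\delta$.} Choose $j\le k$ with $|w_j|^2\ge1/(k+1)$. Lemma \ref{lift}, applied to the degree-$k$ polynomial $gZ_\varphi w$, gives
\[
\oint L(gZ_\varphi w)\le L(gD_j)+2\ln(k+1)+4k\ln2\le L(gD_j)+5k .
\]
Since $Q_j(s)\ge r^{2k}(1+r^2)^{-n}$, Eq.~\eqref{ring} gives $L(gD_j)\le L(gD_0)+X_j+\Lambda$. Hence
\begin{equation}
\delta\le U+X_j+\Lambda+5k,\qquad U(g)=L(gw)-\oint L(gZ_\varphi w).
\label{upp}
\end{equation}
To control $U$, note that $F(gZ_\varphi w)$ is a trigonometric polynomial of degree at most $2k$. By Jensen's formula, $U(gZ_\varphi)$ is a sum of at most $4k$ terms $\ln[\max(1,|z|)/|e^{i\varphi}-z|]$. Each is at most $-\ln|\sin((\varphi-\arg z)/2)|$. H\"older's inequality then gives
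\begin{equation}
\E\,e^{U/8k}\le\oint|\sin(\varphi/2)|^{-1/2}\le2 .
\label{U}
\end{equation}

\emph{Choice of $r$.} For $r=k/n$, both $\Lambda$ and $n\omega(2r)$ are at most $Ck\ln(en/k)$, and Eq.~\eqref{U} gives $\E\max(U,0)\le16k$. Equations \eqref{low} and \eqref{upp} then prove Eq.~\eqref{t2a}.

For $r=e^{-t}$ with $t\ge2\ln n$, the deterministic terms in Eqs.~\eqref{low} and \eqref{upp} are at most $Ckt$. Also $n\omega(2r)\le Cte^{-t/2}$. Markov's inequality gives $\Pr\{X_j>kt\}\le Ce^{-t/2}$, the same bound for $X_0$, and $\Pr\{U>4kt\}\le2e^{-t/2}$. This proves Eq.~\eqref{t2b}.
\end{proof}

Consider now any sequence of Hamiltonians with $n\to\infty$. If $k=o(n)$, Eq.~\eqref{t2a} shows that the difference of slopes tends to zero in probability. If $k=o(n/\ln n)$, take $t=4\ln n$ in Eq.~\eqref{t2b}. The Borel--Cantelli lemma then shows that the difference tends to zero for almost every $g$.

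For fixed $k$, the slopes differ by more than a given constant only on a set of exponentially small measure. They therefore agree, with probability tending to one, even if $g$ is uniform in a ball of radius $n^{-p}$ around a prescribed rotation, for any fixed $p$. A dependence of the slope on fixed $k$ is thus either a finite-size effect or a feature that requires aligning the apparatus with better than inverse-polynomial precision.

The exceptional set cannot be removed in general. Take a non-degenerate $H$ for which $D_0$ is an eigenvector and $D_1$ is the uniform superposition of all the other eigenvectors. Exactly on the $z$ axis, the two effective dimensions are $1$ and $2^n-1$.

\section{Magnetization direction and Coarse-graining}
\label{sec:dir}

From here on $F=1/\de$, so that $L_0(\Omega)=\ln\de(gD_0)$ is a smooth function on the unit sphere. Its gradient determines the dependence on $k$ that Theorem \ref{same} leaves unresolved.

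\begin{theorem}\label{law}
Take any sequence of Hamiltonians, and let $k\ge1$ and $0<\Gamma\le n$ depend on $n$ in such a way that $k\sqrt{n\ln n}/\Gamma\to0$. There are sets of directions $\mathcal E_n$, with $\Pr(\mathcal E_n)\to0$, such that
\begin{equation}
\frac{\de(gw)}{\de(gD_0)}=[1+o(1)]\,(k!)^2\left(\frac{4n}{|\nabla L_0(\Omega)|^2}\right)^{2k}
\label{thelaw}
\end{equation}
for both $w=D_k$ and $w=B_k$, uniformly over all $g$ with $\Omega\notin\mathcal E_n$ and $|\nabla L_0(\Omega)|\ge\Gamma$.
\end{theorem}

\begin{proof}
The function $N=F^{1/4}$ is a norm. We will show that, in this norm, $f_g(z)$ is close to a scalar exponential times $f_g(0)$ near the origin.

\emph{Step 1: growth of the norm.} Setting $k=0$ and letting $\theta\to0$ in Eq.~\eqref{ring} gives $\nabla^2L_0\le2n$. Thus $\rho=1-\nabla^2L_0/2n$ is nonnegative and has mean one. The Green function of the sphere gives
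\[
L_0(\Omega)=\E L_0-2n\,\E'\!\left[(\rho(\Omega')-1)\ln\sin^2(\vartheta/2)\right],
\]
where $\vartheta$ is the angle between $\Omega$ and $\Omega'$, and $\E'$ averages over $\Omega'$. The term with $-1$ is independent of $\Omega$.

Fix $g$ and label directions by the coordinate $z$ of Eq.~\eqref{gen}, so that $\Omega$ is the origin. Two points $z,z'$ at angle $\vartheta$ satisfy $\sin^2(\vartheta/2)=|z-z'|^2/[(1+|z|^2)(1+|z'|^2)]$. Since $\ln N(f_g(z))=\frac n2\ln(1+|z|^2)-\frac14L_0(z)$, we obtain
\[
\ln\frac{N(f_g(z))}{N(f_g(0))}=n\,\E'\!\left[\rho\ln|1-z/z'|\right].
\]
For complex $x$ we have $\ln|1-x|+\mathrm{Re}\,x\le\chi(|x|)$, where $\chi(y)=\min(y^2/2,2y)$. Put $m=-n\E'[\rho/z']$, and let $\vartheta$ again be measured from $\Omega$, so that $1/|z'|=\cot(\vartheta/2)$. Then
\begin{equation}
\ln\frac{N(f_g(z))}{N(f_g(0))}-\mathrm{Re}(mz)\le n\,\E'\!\left[\rho\,\chi\big(|z|\cot(\vartheta/2)\big)\right].
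\label{growth}
\end{equation}
At fixed $n$ the right side is $o(|z|)$, by dominated convergence. The left side is smooth and vanishes at the origin, so its gradient there is zero. As $z$ lies at angle $2\arctan|z|$ from $\Omega$, it follows that
\begin{equation}
|\nabla L_0(\Omega)|=2|m|\le2n\,\E'[\rho\cot(\vartheta/2)].
\label{grad}
\end{equation}

Let $\eta(\Omega)$ be the right side of Eq.~\eqref{growth} at $|z|=R:=4k/\Gamma$. For uniform $\Omega$, the variable $x=\cot^2(\vartheta/2)$ has density $(1+x)^{-2}$. Splitting the integral at $x=16/R^2$ gives
\[
\E\eta\le nR^2\left[1+\tfrac12\ln(1+16/R^2)\right]\le Cnk^2\ln n/\Gamma^2\to0 .
\]
Define $\mathcal E_n=\{\eta>\sqrt{\E\eta}\}$. By Markov's inequality, $\Pr(\mathcal E_n)\to0$. Outside this set, $\eta=o(1)$ uniformly.

\emph{Step 2: from the norm to the vector.} Let $u(z)=e^{-mz}f_g(z)/N(f_g(0))$. Then $N(u(0))=1$ and $N(u(z))\le e^\eta$ for $|z|\le R$. Any two vectors $a,b$ satisfy
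\[
\|a+b\|^4\ge\|a\|^4+4\|a\|^2y+\tfrac13\|b\|^4,\qquad y=\mathrm{Re}\langle a|b\rangle .
\]
Indeed, by the Cauchy--Schwarz inequality the left side minus the first two terms on the right is at least $6y^2+4y\|b\|^2+\|b\|^4\ge\|b\|^4/3$.

Take $a=\Pi_Eu(0)$ and $b=\Pi_E[u(z)-u(0)]$, sum over $E$, and average over $|z|=R$. The terms linear in $b$ average to zero, so $\oint N(u-u(0))^4\le3(e^{4\eta}-1)$. Cauchy's integral formula then gives
\begin{equation}
N(u(z)-u(0))\le2\left[3(e^{4\eta}-1)\right]^{1/4}=o(1)\qquad\text{for }|z|\le R/2 .
\label{rigid}
\end{equation}

\emph{Step 3: the coefficients.} Since $|m|\ge\Gamma/2$, the radius $r=k/|m|$ is at most $R/2$, which tends to zero. In case (a), let $v=\binom nk^{1/2}gD_k$ and $p(z)=1$. In case (b), let $v=V^{1/2}gB_k$ and $p(z)=1+z+\dots+z^k$. By Eq.~\eqref{gen}, in both cases
\[
\frac v{N(f_g(0))}=\oint e^{mz}z^{-k}p(z)u(z),\qquad z=re^{i\varphi}.
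\]
On this circle $N(pu-u(0))=o(1)$, by Eq.~\eqref{rigid}. Replacing $pu$ by $u(0)$ turns the integral into $(m^k/k!)\,u(0)$. The norm of the error is at most $o(1)$ times
\[
r^{-k}\oint e^{k\cos\varphi}\le r^{-k}e^k\sqrt{\frac\pi{8k}}\le\frac{2|m|^k}{k!},
\]
where we used $\cos\varphi\le1-2\varphi^2/\pi^2$ on $[-\pi,\pi]$ and $k!\le e\sqrt k\,(k/e)^k$.

Therefore $N(v)/N(gD_0)=[1+o(1)]\,|m|^k/k!$. The hypotheses imply $k=o(\sqrt n)$, so both $\binom nk$ and $V$ equal $[1+o(1)]\,n^k/k!$. Taking fourth powers and using Eq.~\eqref{grad} gives Eq.~\eqref{thelaw}.
\end{proof}

The ratio \eqref{thelaw} tends to zero throughout its range of validity. Differentiating $f_g$ amplifies precisely the amplitudes that dominate Eq.~\eqref{deff}, and this lowers $\de$.

As a check, take $H=\sum_i(J_iS_i^zS_{i+1}^z+h_iS_i^z)$ with couplings that make the spectrum non-degenerate. For an axis at polar angle $\theta$, put $s=\sin^2(\theta/2)$ and $\tau=s^2+(1-s)^2$. Then $L_0=-n\ln\tau$. A direct calculation shows that $\de(gD_0)/\de(gD_1)$ is the mean of $(j-ns)^4/[ns(1-s)]^2$, where $j$ is binomial with parameters $n$ and $s^2/\tau$. For $s\ne0,\frac12,1$, this is asymptotic to $[ns(1-s)(1-2s)^2/\tau^2]^2$, which equals $(|\nabla L_0|^2/4n)^2$ as predicted. Applying Eq.~\eqref{thelaw} to this chain also shows that the order $k\ln(en/k)$ in Theorem \ref{same} is optimal for $k=o(\sqrt{n/\ln n})$.

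Our last result needs only that one direction equilibrates worse than the average. It also covers extensive $k$, where the slope itself changes.

\begin{theorem}\label{loss}
Suppose that, for some $\epsilon>0$ and all large $n$,
\begin{equation}
\E L_0-\min_\Omega L_0\ge\epsilon n .
\label{aniso}
\end{equation}
Let $w=D_k$ or $w=B_k$, with $k\ge1$.

(i) There is $\gamma>0$, depending only on $\epsilon$, with the following property. If $k=o(\sqrt{n/\ln n})$, then for large $n$ at least a fraction $\gamma$ of all directions satisfy $\de(gw)\le(k/\gamma n)^{2k}\,\de(gD_0)$.

(ii) Let $k/n\to\kappa\in(0,1/2)$, with $\kappa$ outside a finite set that depends only on $\epsilon$. Then there is $c>0$ such that $\E L(gw)\le\E L_0-cn$ for large $n$.
\end{theorem}

\begin{proof}
We first find a low spherical harmonic of $L_0$ that is extensive. Let $\vartheta$ be the angle from a minimizer of $L_0$, and let $q=\lceil4/\epsilon\rceil$. The function $\Phi=(q+1)\cos^{2q}(\vartheta/2)$ is a probability density. Integrating Eq.~\eqref{ring}, with $k=0$, against it gives
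\[
\E[\Phi L_0]\le\min L_0+\frac{2n}{q+1}\le\E L_0-\frac{\epsilon n}2 .
\]
In Legendre polynomials, $\Phi=1+\sum_{\ell=1}^q(2\ell+1)\Phi_\ell P_\ell(\cos\vartheta)$ with $|\Phi_\ell|\le1$. So for some $1\le\ell\le q$, the harmonic $Y=P_\ell(\cos\vartheta)$ satisfies
\[
|\alpha|\ge\epsilon'n,\qquad\alpha=\E[YL_0],\qquad\epsilon'=\frac\epsilon{2(q+1)^2}.
\]

(i) Integration by parts gives $\ell(\ell+1)\alpha=\E[\nabla Y\cdot\nabla L_0]$, and Bernstein's inequality gives $|\nabla Y|\le\ell$. Hence $\E|\nabla L_0|\ge\epsilon'n$. On the other hand, the $3/2$ power of the kernel in Eq.~\eqref{grad} is integrable, so Minkowski's inequality gives $\E|\nabla L_0|^{3/2}\le Cn^{3/2}$. By H\"older's inequality,
\[
\epsilon'n/2\le Cn\,\Pr\{|\nabla L_0|\ge\epsilon'n/2\}^{1/3}.
\]
Now apply Theorem \ref{law} with $\Gamma=\epsilon'n/2$, use $k!\le k^k$, and take $\gamma$ small enough.

(ii) By Eq.~\eqref{ring}, the function $\sigma_s=L_0-\mathcal A_\theta L_k-2\ln Q_k(s)$ is nonnegative for every $s=\sin^2(\theta/2)\in(0,1)$. Put $\kappa_n=k/n$ and $\Delta=\E\sigma_{\kappa_n}$. The relative entropy of two Bernoulli distributions is at most their $\chi^2$ divergence, so
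\[
\E\sigma_s=\Delta+2\ln\frac{Q_k(\kappa_n)}{Q_k(s)}\le\Delta+\frac{2n(s-\kappa_n)^2}{s(1-s)} .
\]
Write $P(s)=P_\ell(1-2s)$ and $\beta=\E[YL_k]$. The operator $\mathcal A_\theta$ is self-adjoint and multiplies $Y$ by $P(s)$. Since $|Y|\le1$ and $\E Y=0$,
\[
|\alpha-P(s)\beta|=|\E[Y\sigma_s]|\le\E\sigma_s .
\]
We use this at $s$ and at $\kappa_n$ and eliminate $\beta$. As $|P|\le1$, the result is
\begin{equation}
\epsilon'n\,|P(s)-P(\kappa_n)|\le2\Delta+\frac{2n(s-\kappa_n)^2}{s(1-s)} .
\label{deficit}
\end{equation}
Exclude the finitely many $\kappa$ for which $P_\ell'(1-2\kappa)=0$ for some $1\le\ell\le q$. For any other $\kappa$, the left side of Eq.~\eqref{deficit} is of first order in $s-\kappa_n$, while the last term is of second order. Fixing $s\ne\kappa$ close enough to $\kappa$ gives $\Delta\ge2cn$ for large $n$, with $c>0$ valid for all $\ell\le q$.

Finally, $\E L_k=\E L_0-\Delta-2\ln Q_k(\kappa_n)\le\E L_0-\Delta+\ln(8k)$. This proves case (a), and Eq.~\eqref{t1c} gives case (b).
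\end{proof}

We have not proved condition \eqref{aniso} for the chain \eqref{chain}. For $J_y=1$, the state $D_0$ is an eigenstate, and the condition says only that polarized states have a positive average slope. For any couplings, the opposite alternative is also unfavorable to coarse-graining. If the left side of Eq.~\eqref{aniso} is $o(n)$, Theorem \ref{nogain} shows that no symmetric state has an average slope asymptotically above that of the \emph{worst} polarized state.

These results do not contradict the finite-size data of Ref.~\cite{CG}. The chain \eqref{chain} is invariant under a rotation by $\pi$ about $z$, so $\nabla L_0$ vanishes on that axis. The same holds for the $x$ and $y$ axes when $h_z=0$, and Ref.~\cite{CG} uses $h_z=0.01$. Three of its four directions are thus symmetry axes or nearly so, and Theorem \ref{law} does not apply at a stationary point. In addition, the scale $k\ln(en/k)$ of Theorem \ref{same} is comparable to $n$ at those sizes. What our theorems exclude is the extrapolation of the observed gain to large systems and typical directions.

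\section{Conclusions and Perspectives}

A lack of resolution in energy helps an isolated system equilibrate. We have shown that a lack of resolution in magnetization, modeled by symmetric coherent superpositions, behaves differently. For every Hamiltonian, its benefit is at most polynomial in geometric mean over directions. A subextensive number of flips leaves the slope unchanged in typical directions. When the slope of the polarized state is anisotropic, coarse-graining is harmful: it lowers $\de$ according to Eq.~\eqref{thelaw} for small $k$, and it lowers the average slope for generic extensive $k$.

Our theorems compare initial states. They do not establish exponential growth of $\de$ for the chain \eqref{chain}, determine its slopes exactly on the symmetry axes, or address equilibration times. Permutation symmetry is essential to them. For a non-degenerate Hamiltonian, a Haar-random superposition of the configurations with $k$ flips has mean effective dimension at least $\binom nk/2$ \cite{Linden}, however the polarized state behaves. It would be interesting to know how much asymmetry in the preparation is needed to recover this gain. Another open question is whether the average slope decreases monotonically with $\kappa$ up to $\kappa=1/2$, which would remove the exceptional values in Theorem \ref{loss}.

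\end{document}
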